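\documentclass[british,a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Old}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}^{\bullet}}
\newcommand{\Ht}{\mathrm{Ht}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dGHP}{d_{\mathrm{GHP}}^{\bullet}}
\newcommand{\cvloi}[1][n]{\ \xrightarrow[#1\to\infty]{(d)}\ }
\newcommand{\cvproba}{\ \xrightarrow[n\to\infty]{\P}\ }

\title{R\'emy's diffusion from a simple random walk}
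\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Marzouk showed that the Bacher--Bodini--Jacquot variant of R\'emy's algorithm converges to a diffusion of growing Brownian trees, which is uniquely ergodic once its mass is normalised. We give a short proof of both theorems. With suitable edge lengths in $\{0,1,2\}$, the discrete tree grows exactly along the contour of the simple random walk formed by the coin flips of the algorithm. The continuum dynamics follows the same rule after a deterministic change of metric. A single application of Hoeffding's inequality connects the two.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a simpler proof of the two theorems of Curien \& Marzouk~\cite{CM26} on \textsc{R\'emy's diffusion}, a local growth process of Brownian Continuum Random Trees (CRT's). We begin with the discrete chain, then outline its continuum counterpart and state the theorems. The introduction ends with the idea of the proof and its relation to earlier work.

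\subsection{R\'emy's step \& the Bacher--Bodini--Jacquot chain}

A \textbf{binary tree} of \textbf{size} $k$ is a rooted plane tree with $k$ internal vertices, each having two children, and $k+1$ leaves. Each vertex lies on the left or on the right of its sibling; this is its \textbf{side}, and the root is declared to lie on the right. A \textbf{marked} tree has a distinguished vertex, the \textbf{mark}, whose ancestral line (mark included) is the \textbf{spine}.

\textbf{R\'emy's step}~\cite{Rem85} at a vertex $x$ puts a new internal vertex $u$ in the place of $x$ and gives it two children: $x$, which keeps its descendants, and a new leaf $\ell$, whose side is decided by a fair coin. The \textbf{projection} of a leaf is its most recent ancestor on the side opposite to its own. Only the rightmost leaf has none.

The \textbf{BBJ chain} $T_k^\bullet=(T_k,X_k)$ of Bacher, Bodini \& Jacquot~\cite{BBJ17} starts from a single marked vertex. Its $k$'th step goes as follows:
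\begin{itemize}
\item Apply R\'emy's step at $X_{k-1}$, which produces $T_k$ and a new leaf $\ell$.
\item Toss a second fair coin, to decide whether $X_k$ is $\ell$ or the projection of $\ell$. If the projection is required and does not exist, choose $X_k$ uniformly among the vertices of $T_k$. We then speak of a \textbf{resampling step}.
\end{itemize}
The marked tree $T_k^\bullet$ is uniformly distributed for each $k$, see Lemma~\ref{lem:unif}.

We regard $T_k^\bullet$ as a real tree with edges of length $1$ and a unit mass at each vertex. For a measured tree $\T$, we write $\alpha\cdot\T$ for the tree with distances multiplied by $\alpha$ and masses by $\alpha^2$. The \textbf{CRT} with mass $m$ is the tree coded by twice a Brownian excursion of duration $m$, and a \textbf{marked CRT} carries a point sampled from its normalised measure. As in~\cite{CM26}, we shall use Aldous' theorem~\cite{Ald93,LG05}: for uniform binary trees,
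\begin{equation}\label{eq:aldous}
\frac{1}{\sqrt{2n}}\cdot T_n \cvloi \text{the CRT with mass }1
\end{equation}
in the rooted Gromov--Hausdorff--Prokhorov (GHP) topology.

\subsection{The continuum dynamics}

Let $\TT$ be the space of compact rooted measured real trees with a marked point. Given $\T^\bullet\in\TT$ and a standard Brownian motion $B$, R\'emy's diffusion $\Psi(\T^\bullet,B)$ moves the mark so that its height has the increments of $B$. New branches are created when the mark goes up, and the part of the spine that it leaves behind when going down is stretched by a factor $2$. Mass is added at unit rate. Whenever the mark reaches the root, it is sampled anew from the mass measure. The formal definition is recalled in Section~\ref{sec:psi}.

\begin{thm}[Scaling limit, {\cite[Theorem~1.1]{CM26}}]\label{thm:main}
We have
\[
\Bigl(\frac{1}{\sqrt{2n}}\cdot T^\bullet_{\lfloor nt\rfloor}\Bigr)_{t\ge0}\cvloi(\T_t^\bullet)_{t\ge0}
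\]
in the Skorokhod space $\mathbb{D}(\R_+,\TT)$. For each $s>0$, the tree $\T_s^\bullet$ is a marked CRT with mass $s$, and the process $(\T^\bullet_{s+t})_{t\ge0}$ is distributed as $\Psi(\T^\bullet_s,B)$, with $B$ an independent Brownian motion.
\end{thm}

\begin{thm}[Unique ergodicity, {\cite[Theorem~1.2]{CM26}}]\label{thm:ergo}
Let $\T^\bullet\in\TT$ have mass $1$ and a mark distinct from its root, and let $B$ be an independent Brownian motion. As $t\to\infty$, the tree $(1+t)^{-1/2}\cdot\Psi(\T^\bullet,B)_t$ converges in distribution in $\TT$ to the marked CRT with mass $1$.
\end{thm}

\subsubsection*{A change of metric}

The proof of Theorem~\ref{thm:main} in~\cite{CM26} follows the height of the mark. This is not a random walk, since its downward jumps depend on the tree. The argument therefore requires a class of good trees preserved by the dynamics, a quenched invariance principle, a description of common ancestors, a concentration bound for the stretching, and a separate estimate for the leaves.

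We avoid all of these by changing the metric, so that \emph{nothing is ever stretched between two resamplings}. In the continuum, it suffices to halve all lengths off the spine (Lemma~\ref{lem:conj}). In the discrete setting, we give the edges lengths $0$, $1$ or $2$, and each coin flip then moves the mark by exactly one unit, up a new branch or down towards the root (Lemma~\ref{lem:pen}). The two dynamics become \emph{the same map}, applied to Brownian motion and to the simple random walk. What remains is to compare the new lengths with the old ones in one uniform tree at a time (Lemma~\ref{lem:half}).

For Theorem~\ref{thm:ergo} we keep the idea of~\cite{CM26} that a large Brownian subtree takes over because $\mathrm{e}^2>4$. The ratios of masses between resamplings are i.i.d.\ (Corollary~\ref{cor:ratios}), so the law of large numbers replaces their use of Birkhoff's theorem and the bootstrap that follows it.

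\subsubsection*{Related constructions}

The uniformity of the chain is due to~\cite{BBJ17}, and the independence of the resampling steps is~\cite[Lemma~2.3]{CM26}. Bacher~\cite{Bac16} had proved the same independence, and its Poisson limit, for a sampler that extends a nonnegative lattice path and repairs it whenever it becomes negative. That sampler, and the transformation of Bertoin \& Pitman~\cite{BP94} between a marked Brownian excursion and a meander, are the path analogues of our change of metric. Contracting one of the two edges above each internal vertex is the classical rotation correspondence, which Marckert~\cite{Mar04} showed to divide distances asymptotically by $2$; Lemma~\ref{lem:half} is a version of this fact. From~\cite{CM26} we also borrow the argument of Lemma~\ref{lem:accum} and the device of starting the chain at a small positive time. We refer to that paper for a comparison with other dynamics on the CRT.

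None of the results just listed is assumed below. Besides~\eqref{eq:aldous}, we only use Donsker's theorem, Hoeffding's inequality, and standard facts on real trees, Brownian motion and weak convergence.

\section{The discrete dynamics in two colours}

In this section we attach colours, and then edge lengths, to the BBJ chain. We encode the coins of step $k$ by two signs. Let $\sigma_{2k-1}=+1$ if the new leaf $\ell$ and its parent $u$ lie on opposite sides, and $\sigma_{2k-1}=-1$ otherwise. Let $\sigma_{2k}=+1$ if the mark is put on $\ell$, and $\sigma_{2k}=-1$ if the projection is required. These two signs are fair, independent, and independent of the previous steps. Hence $S_j=\sigma_1+\dots+\sigma_j$ is a simple random walk, which we interpolate linearly.

\subsection{Colours and resampling steps}

In all our colourings the root is white, and each internal vertex has one black and one white child. In the \textbf{standard colouring}, a non-root vertex is black when it lies on the side opposite to that of its parent.

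\begin{defi}[Colouring the chain]
At time $0$, and at the end of each resampling step, the tree receives its standard colouring. During R\'emy's step at $x=X_{k-1}$, the vertex $u$ inherits the colour of $x$, the leaf $\ell$ is black if and only if $\sigma_{2k-1}=+1$, and $x$ takes the colour that $\ell$ does not have. No other vertex changes colour.
\end{defi}

By induction, the colouring is standard along the spine and along the ancestral line of each new leaf $\ell$. Indeed, $u$ takes both the side and the colour of $x$, the colour of $\ell$ is the standard one, and outside resampling steps the next mark lies on the ancestral line of $\ell$. It follows that:
\begin{equation}\label{eq:proj}
\text{the projection of $\ell$ is the parent of the last black vertex on the path from the root to $\ell$,}
\end{equation}
and there is no projection exactly when this path is entirely white.

Let $\widetilde T_k^\bullet$ be the marked binary tree obtained from $T_k^\bullet$ by putting every black vertex on the left of its sibling. Let $I_k$ be the indicator that step $k$ is a resampling step.

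\begin{lem}[Uniformity]\label{lem:unif}
The $I_k$'s are independent and $\P(I_k=1)=1/(2k+2)$. Given $I_1,\dots,I_k$, each of $T_k^\bullet$ and $\widetilde T_k^\bullet$ is a uniform marked binary tree of size $k$.
\end{lem}

\begin{proof}
We argue by induction and condition on $I_1,\dots,I_{k-1}$. Both trees undergo R\'emy's step with a fair choice of side. This step is a bijection from marked trees of size $k-1$ with a side to trees of size $k$ with a distinguished leaf: to invert it, remove the leaf and its parent. So, in both cases, the triple formed by the new tree, the new leaf and $\sigma_{2k}$ is uniform.

In both cases too, the projection is a bijection from the leaves other than the rightmost one to the internal vertices. In $T_k$, its inverse sends a left (resp.\ right) vertex to its rightmost (resp.\ leftmost) descendant leaf. In $\widetilde T_k$, by~\eqref{eq:proj}, its inverse goes to the black child and then follows white children. Thus, among the $2k+2$ pairs (leaf, sign) of a given tree, one causes a resampling and the others correspond bijectively to the vertices. This gives the conditional law of $I_k$, the uniformity of both trees given $I_k=0$, and that of $T_k^\bullet$ given $I_k=1$. In the last case $\widetilde T_k^\bullet$ is the image of $T_k^\bullet$ by a bijection, since the standard colouring determines the sides.
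\end{proof}

For a vertex $v$ of $T_k$, let $|v|$ be its height and $N(v)$ the number of black vertices on its ancestral line, $v$ included. Put
\[
\Delta_k=\max_{v\in T_k}\Bigl|N(v)-\frac{|v|}{2}\Bigr| .
\]

\begin{lem}[Half of the ancestors are black]\label{lem:half}
For every $K>0$, we have $n^{-1/2}\max_{k\le Kn}\Delta_k\to0$ in probability.
\end{lem}

\begin{proof}
The height of $T_k$ is nondecreasing in $k$. By~\eqref{eq:aldous}, it is therefore at most $n^{2/3}$ for all $k\le Kn$, with probability tending to $1$. Exchange the two subtrees above each internal vertex of $\widetilde T_k$ independently with probability $1/2$, and again call black the left children. This preserves the uniform law. Given the tree before the exchanges, each $N(v)$ is now binomial with parameters $|v|$ and $1/2$. By Hoeffding's inequality~\cite{Hoe63},
\[
\P\Bigl(\exists k\le Kn,\ \exists v\in T_k:\ |v|\le n^{2/3},\ \bigl|N(v)-\tfrac{|v|}{2}\bigr|>n^{2/5}\Bigr)
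\le 2(2Kn+1)^2\exp(-2n^{2/15}),
\]
which tends to $0$.
\end{proof}

\subsection{The tree drawn by the coin flips}

\begin{defi}[Edge lengths]
The \textbf{pivots} of $T_k^\bullet$ are the mark and the parents of the black vertices of the spine. Add an extra edge below the root, and give the edge below each vertex $v$ the length
\[
\lambda(v)=\mathbf 1_{\{v\text{ is black}\}}+\mathbf 1_{\{v\text{ is a pivot}\}} .
\]
We let $W_k^\bullet$ be the resulting real tree. It is rooted at the bottom of the extra edge, marked at $X_k$, and each vertex of $T_k$ carries a unit mass.
\end{defi}

There are $N(X_k)+1$ pivots, so the mark of $W_k^\bullet$ has height $2N(X_k)+1$. In a marked real tree, the \textbf{move} $+1$ attaches a new unit segment at the mark and puts the mark at its tip. The move $-1$ slides the mark by one unit towards the root.

\begin{lem}[Each coin is a move]\label{lem:pen}
Step $k$ is a resampling step if and only if the mark of $W_{k-1}^\bullet$ has height $1$ and $\sigma_{2k-1}=\sigma_{2k}=-1$. Otherwise, as a rooted marked real tree, $W_k^\bullet$ is obtained from $W_{k-1}^\bullet$ by the moves $\sigma_{2k-1}$ and $\sigma_{2k}$. The old vertices keep their positions, and the two new ones lie on the trajectory of the mark during these moves.
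\end{lem}

\begin{proof}
By~\eqref{eq:proj}, we resample when the projection is required and the ancestral line of $\ell$ is white, that is, when $\sigma_{2k}=\sigma_{2k-1}=-1$ and $N(X_{k-1})=0$. This is the first claim.

Suppose that we do not resample. Let $x=X_{k-1}$, and let $c=1$ if $x$ is black before the step and $c=0$ otherwise. The edge below $x$ has length $c+1$ before the step. After it, $x$ is off the spine, hence not a pivot, and $u$ is a pivot exactly when $\ell$ is black. The new lengths are therefore:
\[
\begin{array}{c|ccc|l}
(\sigma_{2k-1},\sigma_{2k})&\lambda(u)&\lambda(x)&\lambda(\ell)&\text{new mark}\\ \hline
(+1,+1)&c+1&0&2&\ell\\
(+1,-1)&c+1&0&1&u\\
(-1,+1)&c&1&1&\ell\\
(-1,-1)&c&1&0&\text{a strict ancestor of }u
\end{array}
\]
In the first three lines, the other pivots are unchanged, since $u$ stays on the spine and has the former colour of $x$. In the last line, let $b$ be the last black vertex on the path from the root to $u$. The new mark is the parent of $b$, which was already a pivot. The strict ancestors of $u$ that leave the spine had a white child on it, so they were not pivots. Thus no other length changes in any of the four cases.

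In the first two lines, $u$ sits at the same point as $x$, and a branch of length $2$ or $1$ is attached there. The mark ends at its tip or at its base respectively. In the last two lines, $u$ sits one unit below $x$. Then either the mark climbs a new unit branch to $\ell$, or it ends at the parent of $b$. The latter is one unit below $u$, because $\lambda(b)=1$ and the edges between $b$ and $u$ have length $0$. These are the stated moves.
\end{proof}

\section{Scaling limit of the chain}

We now recall the construction of $\Psi$, show that it is a continuous version of the moves above up to a change of metric, and deduce Theorem~\ref{thm:main}. The letter $C$ denotes universal constants.

\subsection{Marked real trees}

An element $\T^\bullet=(\T,d,\mu,\rho,x)$ of $\TT$ is a compact real tree with a finite measure $\mu$, a root $\rho$ and a mark $x$, up to isomorphism. We write $\Ht(a)=d(\rho,a)$ and $\Ht(\T)=\max_a\Ht(a)$. The distance $\dGHP$ between two trees is the infimum of the $\eta>0$ for which one can find:
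\begin{itemize}
\item a correspondence $\mathcal C$ that matches the roots, matches the marks, and has distortion at most $2\eta$;
\item a measure $\nu$ on the product, with marginals $\nu_1,\nu_2$, such that $\|\nu_1-\mu_1\|+\|\nu_2-\mu_2\|+\nu(\mathcal C^c)\le\eta$ in total variation.
\end{itemize}
This makes $\TT$ a Polish space~\cite{ABBGM17}. The distance between unmarked trees is defined likewise. Note that \emph{sampling a mark is continuous}: if unmarked trees converge to a tree with positive mass, then the same trees, marked according to their normalised measures, converge in law in $\TT$. To see this, draw the two marks together from the normalised measure $\nu$.

A continuous function $g$ on $[0,\zeta]$ codes the real tree obtained as the quotient of $[0,\zeta]$ by the pseudo-distance $d_g(s,t)=g(s)+g(t)-2\min_{[s,t]}g$, where $s\le t$. It is rooted at the image of a minimiser of $g$ and carries the image of the Lebesgue measure~\cite{LG05}. Functions on $[0,\zeta_1]$ and $[0,\zeta_2]$ are compared through
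\[
d_\infty(g_1,g_2)=|\zeta_1-\zeta_2|+\sup_{s\in[0,1]}|g_1(s\zeta_1)-g_2(s\zeta_2)| .
\]

\subsection{Gluing without stretching}\label{sec:psi}

\subsubsection*{Between two resamplings}

Fix $\T^\bullet\in\TT$ and a continuous $g\colon[0,\zeta]\to\R$ with $g(0)=0$ and $r:=-\min g\le\Ht(x)$. Call \emph{top segment} the part of the spine within distance $r$ of $x$. The tree $\Phi(\T^\bullet,g)$ of~\cite{CM26} is defined as follows. Let
\[
m(s)=\min_{[s,\zeta]}g\qquad\text{and}\qquad f=2g-m .
\]
In the tree coded by $f$, the image of $0$ has height $2r$. Double the lengths along the top segment of $\T$, and identify that segment with the ancestral line of the image of $0$. Keep the root $\rho$, add the two measures, and mark the image of $\zeta$.

Let $\Gamma(\T^\bullet,g)$ be defined in the same way, but with the tree coded by $g$ in place of that coded by $f$, and with no doubling. Let
\[
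p(a)=\tfrac12\bigl(\Ht(a)+\Ht(x)-d(a,x)\bigr)
\]
be the height at which the ancestral line of $a\in\T$ leaves the spine. Then $\Gamma(\T^\bullet,g)$ is the quotient of $\T\sqcup[0,\zeta]$ by the pseudo-distance equal to $d$ on $\T$, to $d_g$ on $[0,\zeta]$, and to
\begin{equation}\label{eq:cross}
\Ht(a)+\Ht(x)+g(s)-2\min\Bigl(p(a),\ \Ht(x)+\min_{[0,s]}g\Bigr)
\end{equation}
between $a\in\T$ and $s\in[0,\zeta]$. In words, the mark draws a new branch when $g$ goes up and slides towards the root when $g$ goes down. Applying $\Gamma$ with two functions in turn amounts to applying it with their concatenation. A linear piece of duration $1$ and slope $\pm1$ performs the move $\pm1$.

Finally, let $H\T^\bullet$ be the tree $\T^\bullet$ with \textbf{all lengths off the spine halved}. The path between $a$ and $b$ meets the spine along a length $|p(a)-p(b)|$. So $H$ is a bijection of $\TT$, and the distances in $H\T^\bullet$ and $H^{-1}\T^\bullet$ are respectively
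\begin{equation}\label{eq:H}
\tfrac12\bigl(d(a,b)+|p(a)-p(b)|\bigr)\qquad\text{and}\qquad 2d(a,b)-|p(a)-p(b)| .
\end{equation}
Both maps commute with scaling and preserve the height of the mark.

\begin{lem}[Removing the stretching]\label{lem:conj}
We have
\[
\Phi(\T^\bullet,g)=H^{-1}\,\Gamma(H\T^\bullet,g).
\]
Moreover $H$, $H^{-1}$, $\Gamma$ and $\Phi$ are Lipschitz for the distances $\dGHP$ and $d_\infty$.
\end{lem}

\begin{proof}
The spine of $\Gamma(H\T^\bullet,g)$ consists of the old spine without its top segment, followed by the ancestral line of $\zeta$ in the tree coded by $g$. The map $H^{-1}$ doubles all other lengths. On $\T$, it thus restores the lengths off the old spine and doubles the top segment. On the tree coded by $g$, by~\eqref{eq:H}, it produces the distance
\[
2d_g(s,t)-\bigl(m(t)-m(s)\bigr),\qquad s\le t .
\]
This equals $d_f(s,t)$: either $m$ is constant on $[s,t]$, or $\min_{[s,t]}f=\min_{[s,t]}g=m(s)$. The identity follows.

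Consider two trees, with $\mathcal C$ and $\nu$ as in the definition of $\dGHP$. The values of $\Ht$ and $p$ at corresponding points differ by at most $C\eta$. By~\eqref{eq:H}, the same $\mathcal C$ and $\nu$ show that $H$ and $H^{-1}$ are Lipschitz. For $\Gamma$, add to $\mathcal C$ the pairs $(s\zeta_1,s\zeta_2)$ for $s\in[0,1]$, add to $\nu$ the law of such a pair for a uniform $s$, multiplied by $\min(\zeta_1,\zeta_2)$, and use~\eqref{eq:cross}. The claim for $\Phi$ follows by composition.
\end{proof}

In particular $\Phi$ is compatible with concatenation, as $\Gamma$ is. We also read from the lemma the heights in $\Phi(\T^\bullet,g)$. Those of $a\in\T$ and of $s\in[0,\zeta]$ are respectively
\begin{equation}\label{eq:heights}
\Ht(a)+\bigl(p(a)-\Ht(x)+r\bigr)^+\qquad\text{and}\qquad \Ht(x)+2g(s)-m(s).
\end{equation}
So the height of a point never decreases. If $g$ is a Brownian path, then almost surely no mass is added at the root, since the second quantity is at least $\Ht(x)+g(s)$.

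\subsubsection*{Across resamplings}

For a continuous $g$ on $\R_+$ with $g(0)=0$, put
\[
\tau(\T^\bullet,g)=\inf\{t\ge0:\ \Ht(x)+g(t)<0\}.
\]
Assume that $x\ne\rho$. The process $\Psi(\T^\bullet,B)$ equals $\Phi(\T^\bullet,B|_{[0,t]})$ at times $t<\xi_1:=\tau(\T^\bullet,B)$. At time $\xi_1$ the mark has reached the root. It is replaced by a point sampled, with fresh randomness, proportionally to the current measure restricted to the complement of the root. The construction then restarts with the increments of $B$ after $\xi_1$, and so on. This defines the \textbf{resampling instants} $\xi_1<\xi_2<\cdots$.

\begin{lem}[No accumulation]\label{lem:accum}
Almost surely, $\xi_i\to\infty$.
\end{lem}

\begin{proof}
At time $\xi_1$ there are $h,c>0$ such that the points of height at least $h$ have mass at least $c$. This remains true afterwards by~\eqref{eq:heights}. So, given the past, the $i$'th resampled mark has height at least $h$ with probability at least $c/(\mu(\T)+\xi_i)$. If the $\xi_i$'s were bounded, this would occur infinitely often by the conditional Borel--Cantelli lemma. But $B_{\xi_i}-B_{\xi_{i+1}}$ is the height of that mark, so $B$ would be unbounded on a bounded interval.
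\end{proof}

\subsection{Convergence of the discrete dynamics}

Write $\alpha=(2n)^{-1/2}$ and $R_k^\bullet=H^{-1}W_k^\bullet$. The next statement gathers what we need from the previous section.

\begin{prop}[The chain follows $\Phi$]\label{prop:key}
\leavevmode
\begin{enumerate}
\item For every $K>0$, we have $\max_{k\le Kn}\dGHP(\alpha\cdot T_k^\bullet,\alpha\cdot R_k^\bullet)\to0$ in probability.
\item Let $j\ge0$, let $\Xi>j$ be the next resampling step, and put $\beta(t)=\alpha(S_{2j+2nt}-S_{2j})$. Then $\tau(\alpha\cdot R_j^\bullet,\beta)=(\Xi-j-\frac12)/n$ and, for $j\le k<\Xi$,
\[
\dGHP\Bigl(\alpha\cdot R_k^\bullet,\ \Phi\bigl(\alpha\cdot R_j^\bullet,\beta|_{[0,(k-j)/n]}\bigr)\Bigr)\le C\alpha .
\]
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $v$ be a vertex of $T_k$ and $w$ the last vertex of the spine on its ancestral line. The height of $v$ in $HT_k^\bullet$ is $(|v|+|w|)/2$. Its height in $W_k^\bullet$ is $N(v)+N(w)$ or $N(v)+N(w)+1$, because exactly $N(w)$ pivots lie strictly below $w$. These heights differ by at most $2\Delta_k+1$. The distance between two vertices is the sum of their heights minus twice that of their last common ancestor. Since the two trees have the same vertex masses, and edges of length at most $2$, we get
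\[
\dGHP(\alpha\cdot HT_k^\bullet,\alpha\cdot W_k^\bullet)\le C\alpha(\Delta_k+1).
\]
Apply the Lipschitz map $H^{-1}$ and Lemma~\ref{lem:half}.

2. By Lemma~\ref{lem:pen}, the height of the mark in $W^\bullet$ follows the walk $S$, and step $\Xi$ is the one in which it would go from $1$ to $-1$. This gives the value of $\tau$. By the same lemma, $\alpha\cdot W_k^\bullet$ and $\Gamma(\alpha\cdot W_j^\bullet,\beta|_{[0,(k-j)/n]})$ are the same rooted marked real tree. In both, each step adds a mass $2\alpha^2$ on the trajectory of the mark during that step, which has diameter at most $2\alpha$. Their distance is thus at most $C\alpha$. Apply $H^{-1}$ and Lemma~\ref{lem:conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textsc{Step 1: from one resampling to the next.}
Fix $\delta>0$. Let $\Xi_0=\lfloor\delta n\rfloor$ and let $\Xi_1<\Xi_2<\cdots$ be the later resampling steps. We may use a new infinite sequence of signs after each $\Xi_i$. Let $\beta_i^n$ be the corresponding walk, rescaled as in Proposition~\ref{prop:key}, and put
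\[
A_i^n=\alpha\cdot T^\bullet_{\Xi_i},\qquad \widehat A_i^n=\alpha\cdot R^\bullet_{\Xi_i},\qquad
P_i^n(t)=\alpha\cdot T^\bullet_{\min(\Xi_i+\lfloor nt\rfloor,\ \Xi_{i+1}-1)} .
\]
Similarly, run $\Psi$ from a marked CRT $A_0$ with mass $\gamma_0=\delta$. Let $A_i$ be the tree just after the $i$'th resampling and $\gamma_i$ its mass. By the strong Markov property, we may use a new Brownian motion $\beta_i$ after each resampling. Put
\[
\tau_i=\tau(A_i,\beta_i)=\gamma_{i+1}-\gamma_i\qquad\text{and}\qquad P_i(t)=\Phi\bigl(A_i,\beta_i|_{[0,\min(t,\tau_i)]}\bigr).
\]
We claim that, for each $i\ge0$,
\begin{equation}\label{eq:induction}
\Bigl(\bigl(P_j^n,\Xi_{j+1}/n\bigr)_{j<i},\ A_i^n\Bigr)\cvloi\Bigl(\bigl(P_j,\gamma_{j+1}\bigr)_{j<i},\ A_i\Bigr).
\end{equation}
For $i=0$ this follows from Lemma~\ref{lem:unif}, from~\eqref{eq:aldous}, and from the continuity of sampling a mark.

Assume~\eqref{eq:induction} for some $i$. Then $\Xi_i/n$ is tight, so $\widehat A_i^n\to A_i$ jointly, by Proposition~\ref{prop:key}(1). The walk $\beta_i^n$ is independent of these variables, and converges to $\beta_i$ by Donsker's theorem. Brownian motion goes below a level immediately after hitting it, so $\tau$ is almost surely continuous at $(A_i,\beta_i)$. Hence $\tau_i^n:=\tau(\widehat A_i^n,\beta_i^n)\to\tau_i$, and $\Xi_{i+1}/n\to\gamma_{i+1}$ by Proposition~\ref{prop:key}(2). In particular $\Xi_{i+1}/n$ is tight. The two parts of that proposition and the Lipschitz property of $\Phi$ now give
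\[
\sup_{t\ge0}\ \dGHP\Bigl(P_i^n(t),\ \Phi\bigl(\widehat A_i^n,\beta_i^n|_{[0,\min(t,\tau_i^n)]}\bigr)\Bigr)\cvproba0 .
\]
By the continuity of $\Phi$, we infer that $P_i^n\to P_i$, jointly with the preceding variables.

As an unmarked tree, $A_{i+1}^n$ is within $C\alpha$ of the final value of $P_i^n$. Given everything that precedes, its mark is sampled from its normalised measure. The same rule produces $A_{i+1}$ from the final value of $P_i$, because the latter has no atom at its root: the CRT has none, and none is created. The continuity of sampling a mark yields~\eqref{eq:induction} for $i+1$.

\textsc{Step 2: concatenating the pieces.}
By Skorokhod's representation theorem, we may assume that $\Xi_i/n\to\gamma_i$ and $P_i^n\to P_i$ almost surely for all $i$. The latter convergence is locally uniform since $P_i$ is continuous. The $\gamma_i$'s increase strictly, and tend to infinity by Lemma~\ref{lem:accum}. Using the piecewise linear time changes that send $\gamma_i$ to $\Xi_i/n$ for $i\ge1$ and fix $\delta$, we obtain
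\begin{equation}\label{eq:delta}
\bigl(\alpha\cdot T^\bullet_{\lfloor nt\rfloor}\bigr)_{t\ge\delta}\cvloi\bigl(\Psi(A_0,B)_{t-\delta}\bigr)_{t\ge\delta}
\end{equation}
for the Skorokhod topology.

\textsc{Step 3: starting from a point.}
The limit in~\eqref{eq:delta} has no fixed time of discontinuity, since each $\tau_i$ has a density given the past. We may therefore restrict~\eqref{eq:delta} to $[\delta',\infty)$ for any $\delta'>\delta$, which shows that these limits are consistent as $\delta$ varies. They define a process $(\T_t^\bullet)_{t>0}$ with the properties stated in the theorem.

A tree is at distance at most its height plus its mass from the one-point tree with no mass. This sum is nondecreasing in time, both for $\T_t^\bullet$ and for $\alpha\cdot T^\bullet_{\lfloor nt\rfloor}$. At time $\delta$ it tends to $0$ in probability, as $n\to\infty$ and then $\delta\to0$, by~\eqref{eq:aldous}. So $\T_t^\bullet$ extends continuously to $t=0$, and replacing $t$ by $\max(t,\delta)$ changes both processes by a uniformly small amount with high probability. The theorem follows from~\eqref{eq:delta} and the usual approximation theorem~\cite[Theorem~3.2]{Bil99}.
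\end{proof}

\begin{cor}[Masses at the resampling instants]\label{cor:ratios}
Start $\Psi$ from a marked CRT with mass $\gamma_0=1$, and let $\gamma_i$ be the mass at the $i$'th resampling. The ratios $\gamma_{i+1}/\gamma_i$ are i.i.d.\ with $\P(\gamma_1>y)=y^{-1/2}$ for $y\ge1$. In particular $i^{-1}\log\gamma_i\to2$ almost surely.
\end{cor}

\begin{proof}
Take $\delta=1$ above. By Lemma~\ref{lem:unif}, given $\Xi_0,\dots,\Xi_i$, the probability that $\Xi_{i+1}>y\,\Xi_i$ equals $\prod_{\Xi_i<k\le y\Xi_i}(1-\frac1{2k+2})$. This tends to $y^{-1/2}$ uniformly, as $\Xi_i\ge n$. Conclude by~\eqref{eq:induction} and the law of large numbers, since $\E[\log\gamma_1]=2$.
\end{proof}

\section{R\'emy's diffusion forgets its initial tree}

In this section we prove Theorem~\ref{thm:ergo}. We first wait for a long excursion of $B$, which grafts a large CRT on the tree. We then show that, with high probability, the mark is never again resampled outside that subtree.

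\subsection{A long excursion}

Call \emph{round} a portion of the dynamics in which the mark runs from some point to the root, and write $\osc_tB=\max_{[0,t]}B-\min_{[0,t]}B$. By~\eqref{eq:heights}, a round started at height $h$ raises the old points by at most $h$, and creates points of height at most twice the oscillation of its driving function. If successive rounds are driven by $B$ on $[0,t]$, their starting heights add up to $-B_t\le\osc_tB$. Hence, however the starting points are chosen,
\begin{equation}\label{eq:osc}
\text{height of the tree after these rounds}\ \le\ \text{initial height}+3\osc_tB .
\end{equation}

\begin{defi}
Let $\varepsilon>0$. An \textbf{$\varepsilon$-graft} is formed by a tree $\Old$ with mass at most $\varepsilon^2$, marked at a point $q$ with $0<\Ht(q)\le\varepsilon$, and by an independent CRT with mass $1$ attached at $q$. Its mark is $q$.
\end{defi}

\begin{lem}[A large CRT appears]\label{lem:graft}
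In the setting of Theorem~\ref{thm:ergo}, for each $\varepsilon>0$ there are an almost surely finite stopping time $s_1$ and a random $M>0$, known at time $s_1$, such that $M^{-1/2}\cdot\Psi(\T^\bullet,B)_{s_1}$ is an $\varepsilon$-graft whose CRT is independent of $(\Old,q,M,s_1)$.
\end{lem}

\begin{proof}
Let $[s_0,s_1]$ be the first excursion interval of $B$ above its running minimum such that
\begin{equation}\label{eq:long}
\varepsilon^2(s_1-s_0)\ge1+s_0+\bigl(\Ht(\T)+3\osc_{s_0}B\bigr)^2 ,
\end{equation}
and let $M=s_1-s_0$. To see that it exists, consider the set of starting times $s_0>0$ of the excursions with $\varepsilon^2(s_1-s_0)\ge2s_0+18(\osc_{s_0}B)^2$. This set is nonempty if $\osc_1B\le1$ and $B$ stays above $\min_{[0,1]}B$ during $[1,1+20\varepsilon^{-2}]$, which has positive probability. Brownian scaling is ergodic, so the set is almost surely nonempty. Its supremum has a scale-invariant law and is therefore infinite. Any of its elements larger than $1+2\Ht(\T)^2$ satisfies~\eqref{eq:long}.

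No resampling occurs during the excursion. So the tree at time $s_1$ is the tree at time $s_0$, with the tree coded by twice the excursion attached at its mark $q$. We have $\Ht(q)>0$, since $B$ crosses each resampling level as soon as it hits it. As $B_{s_0}$ is a running minimum, $\Ht(q)$ is at most the starting height of the current round, hence at most $\Ht(\T)+3\osc_{s_0}B$ by~\eqref{eq:osc}. The mass at time $s_0$ is $1+s_0$. So~\eqref{eq:long} gives the two required bounds.

Finally, the excursion is selected according to its duration and to the past only. By It\^o's excursion theory~\cite[Chapter~XII]{RY99}, once rescaled to duration $1$ it is a standard Brownian excursion, independent of its duration and of the past.
\end{proof}

\subsection{Proof of unique ergodicity}

\begin{prop}[The grafted CRT prevails]\label{prop:coupling}
There is a function $\eta$, with $\eta(\varepsilon)\to0$ as $\varepsilon\to0$, with the following property. For any fixed $(\Old,q)$, the diffusion started from the corresponding $\varepsilon$-graft coincides at all times, with probability at least $1-\eta(\varepsilon)$, with a process which, normalised to have mass $1$, converges in law to the marked CRT.
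\end{prop}

\begin{proof}
\textsc{Step 1: an auxiliary process.}
Call \emph{Brownian part} the grafted CRT together with all that later grows on it, and \emph{old part} the rest. Define the auxiliary process as $\Psi$, except that each resampling uses the measure of the Brownian part only. It alternates between two phases. In an old phase, the mark runs from $q$ to the root; the Brownian part is unchanged and the height of $q$ doubles. In a Brownian phase, the mark runs from a resampled point to $q$, and the old part is unchanged. The first phase is an old one.

By the strong Markov property, the two kinds of phases are driven by independent Brownian motions. Put end to end, the Brownian phases form R\'emy's diffusion started from a marked CRT with mass $1$. We index it by its mass and call it $(\G_s^\bullet)_{s\ge1}$. By Theorem~\ref{thm:main} it has the law of $(\T_s^\bullet)_{s\ge1}$. Let $1=\gamma_0<\gamma_1<\cdots$ be as in Corollary~\ref{cor:ratios}.

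Let $\beta$ drive the old phases, and let $\varepsilon^2\theta_j$ be its hitting time of $-2^j\varepsilon$. The sequence $(\theta_j)_j$ is independent of $\G^\bullet$, and its law does not depend on $\varepsilon$. During the first $j$ old phases, $\beta$ goes down by $(2^j-1)\Ht(q)\le2^j\varepsilon$, where $\Ht(q)$ is the initial height. At the $j$'th resampling, the old part thus has mass at most $\varepsilon^2(1+\theta_j)$, while the Brownian part has mass $\gamma_{j-1}$. The reflection principle gives $\P(\theta_j>5^j)\le(2/\sqrt5)^j$, and $\mathrm e^2>7$. By the Borel--Cantelli lemma and Corollary~\ref{cor:ratios}, almost surely
\begin{equation}\label{eq:rates}
\theta_j\le5^j\qquad\text{and}\qquad\gamma_{j-1}\ge7^j\qquad\text{for all large }j .
\end{equation}

\textsc{Step 2: the coupling.}
Let the true diffusion follow the auxiliary process until one of its own resamplings selects the old part, each selection being made with an independent uniform variable. Given the auxiliary process, this happens first at the $j$'th resampling with probability at most $\varepsilon^2(1+\theta_j)/\gamma_{j-1}$. So the coupling fails with probability at most
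\[
\eta(\varepsilon):=\E\Bigl[\min\Bigl(1,\ \varepsilon^2\sum_{j\ge1}\frac{1+\theta_j}{\gamma_{j-1}}\Bigr)\Bigr].
\]
The series is almost surely finite by~\eqref{eq:rates}, and $\eta(\varepsilon)\to0$ by dominated convergence.

\textsc{Step 3: the limit of the auxiliary process.}
Between the $j$'th resampling and the next one, the Brownian part has mass at least $7^j$ for large $j$. The old part has mass $O(5^j)$. By~\eqref{eq:osc} and the law of the iterated logarithm, its height is at most
\[
\Ht(\Old)+3\osc_{\varepsilon^2\theta_{j+1}}\beta=O(6^{j/2}).
\]
Let $s(t)$ be the mass of the Brownian part when the total mass is $t$. Then $s(t)/t\to1$ almost surely. Moreover, collapsing the old part to a point and discarding its mass changes the normalised tree by $o(1)$ in $\TT$. The result is $t^{-1/2}\cdot\G^\bullet_{s(t)}$ during a Brownian phase, and the left limit $t^{-1/2}\cdot\G^\bullet_{s(t)-}$ during an old phase.

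By scaling, for all $t\ge2$ the process $(t^{-1/2}\cdot\G^\bullet_{ut})_{u\ge1/2}$ has the law of $(\T^\bullet_u)_{u\ge1/2}$, which is almost surely continuous at $u=1$. Hence the distance between the normalised auxiliary tree and $t^{-1/2}\cdot\G_t^\bullet$ tends to $0$ in probability. The latter is a marked CRT with mass $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergo}]
Let $F\colon\TT\to[0,1]$ be continuous and let $\varepsilon>0$. Condition on $(\Old,q,M,s_1)$ from Lemma~\ref{lem:graft}. By the strong Markov property and scaling, the process $(M^{-1/2}\cdot\Psi(\T^\bullet,B)_{s_1+Mt})_{t\ge0}$ is then the diffusion started from an $\varepsilon$-graft. Proposition~\ref{prop:coupling} and Fatou's lemma give
\[
\limsup_{t\to\infty}\Bigl|\E\bigl[F\bigl((1+t)^{-1/2}\cdot\Psi(\T^\bullet,B)_t\bigr)\bigr]-\E\bigl[F(\T_1^\bullet)\bigr]\Bigr|\le\eta(\varepsilon),
\]
where $\T_1^\bullet$ is a marked CRT with mass $1$. It remains to let $\varepsilon\to0$.
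\end{proof}

\begin{thebibliography}{ABGM17}

\bibitem[ABGM17]{ABBGM17}
L.~Addario-Berry, N.~Broutin, C.~Goldschmidt, and G.~Miermont.
The scaling limit of the minimum spanning tree of the complete graph.
\emph{Ann. Probab.} 45 (2017), 3075--3144.

\bibitem[Ald93]{Ald93}
D.~Aldous.
The continuum random tree III.
\emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem[Bac16]{Bac16}
A.~Bacher.
A new bijection on $m$-Dyck paths with application to random sampling.
arXiv:1603.06290 (2016).

\bibitem[BBJ17]{BBJ17}
A.~Bacher, O.~Bodini, and A.~Jacquot.
Efficient random sampling of binary and unary-binary trees via holonomic equations.
\emph{Theoret. Comput. Sci.} 695 (2017), 42--53.

\bibitem[BP94]{BP94}
J.~Bertoin and J.~Pitman.
Path transformations connecting Brownian bridge, excursion and meander.
\emph{Bull. Sci. Math.} 118 (1994), 147--166.

\bibitem[Bil99]{Bil99}
P.~Billingsley.
\emph{Convergence of probability measures}, 2nd edition. Wiley, 1999.

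\bibitem[CM26]{CM26}
N.~Curien and C.~Marzouk.
R\'emy's diffusion on Brownian trees.
arXiv:2606.27035 (2026).

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem[LG05]{LG05}
J.-F.~Le~Gall.
Random trees and applications.
\emph{Probab. Surv.} 2 (2005), 245--311.

\bibitem[Mar04]{Mar04}
J.-F.~Marckert.
The rotation correspondence is asymptotically a dilatation.
\emph{Random Structures Algorithms} 24 (2004), 118--132.

\bibitem[R\'em85]{Rem85}
J.-L.~R\'emy.
Un proc\'ed\'e it\'eratif de d\'enombrement d'arbres binaires et son application \`a leur g\'en\'eration al\'eatoire.
\emph{RAIRO Inform. Th\'eor.} 19 (1985), 179--195.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor.
\emph{Continuous martingales and Brownian motion}, 3rd edition. Springer, 1999.

\end{thebibliography}

\end{document}
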